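\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Mc}{\mathcal M}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Copt}{C_{\rm opt}}

\title[Scattering for the cubic biharmonic NLS]{Scattering without symmetry for the focusing cubic biharmonic Schr\"odinger equation with mixed dispersion in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Karpman--Shagalov equation with Kerr nonlinearity
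\[
i\partial_tu-\Delta^2u+\Delta u+|u|^2u=0,\quad (t,x)\in\R\times\R^3,
\]
which has neither scaling nor Galilean invariance. We prove that every $L^2$ solution whose mass is less than $\frac{2\sqrt2}{3}$ times that of the zero-energy ground state scatters. At larger masses, we decide exactly which solutions scatter below a variational energy threshold. This threshold is optimal for all masses above an explicit value. No symmetry is assumed. The main tool is a rearrangement inequality in Fourier space which replaces Galilean invariance with no loss in the constants.
\end{abstract}

\maketitle

\section{Introduction}

Karpman \cite{Ka} and Karpman--Shagalov \cite{KS} proposed the equation
\begin{equation}\label{4NLS}
i\partial_tu-\Delta^2u+\mu\Delta u=-|u|^\alpha u,\quad (t,x)\in\R\times\R^d,
\end{equation}
to describe the effect of fourth-order dispersion on self-focusing; see also \cite{FIP}. The Kerr nonlinearity of optics is $\alpha=2$.

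Large data scattering for \eqref{4NLS} has been studied for $\mu\ge0$ and $\alpha\ge\frac8d$. In the intercritical range and for $d\geq2$, Guo \cite{Guo} and Dinh \cite{Di} proved scattering below the ground state for radial data. For the nonlinearity $|x|^{-b}|u|^\alpha u$, the radial result of Saanouni \cite{Sa} was extended to general data by Campos--Guzm\'an \cite{CG} and, for $\mu\geq 0$, by Dinh--Keraani \cite{DK}. These works use the decay of the weight, and in three dimensions \cite{DK} still requires radial data.

Without a weight the solution may drift, and there is no Galilean transformation to remove its momentum. For this reason Pausader--Shao \cite{PS} and Komada \cite{Ko} reach only a fraction of the ground state threshold for general data. Recently, Inui, Komada, and Nishimura \cite{IKN} reached the full threshold for $d\ge2$ and energy-subcritical $\alpha\ge\frac8{d-1}$, using a virial identity orthogonal to the momentum.

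In three dimensions, these sharp results for \eqref{4NLS} require $\alpha>\frac83$ for radial data and $\alpha\ge4$ for general data. They miss the Kerr case with $\mu>0$, for which we know of no large data scattering theorem, even for radial solutions. This case is the subject of the present paper. After rescaling to $\mu=1$, the Cauchy problem reads
\begin{equation}\label{eq}
i\partial_tu-\Delta^2u+\Delta u=-|u|^2u,\qquad u|_{t=0}=u_0\in L^2(\R^3).
\end{equation}
We write
\[
M(f)=\|f\|_{L^2}^2,\quad A(f)=\|\Delta f\|_{L^2}^2,\quad B(f)=\|\nabla f\|_{L^2}^2,\quad W(f)=\|f\|_{L^4}^4,
\]
and define the energy and the Pohozaev functional by
\[
E=\tfrac12A+\tfrac12B-\tfrac14W,\qquad G=2A+B-\tfrac34W.
\]
Solutions to \eqref{eq} are global and conserve $M$. Those in $H^2$ also conserve $E$. We say that $u$ scatters in $H^s$ if $U(-t)u(t)$ converges in $H^s$ as $t\to\pm\infty$, where $U(t)=e^{-it(\Delta^2-\Delta)}$. The standing waves $e^{i\omega t}Q$, where
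\begin{equation}\label{ell}
\Delta^2Q-\Delta Q+\omega Q=|Q|^2Q,\qquad \omega>0,\quad Q\in H^2\setminus\{0\},
\end{equation}
do not scatter.

The cubic power is mass-supercritical for $\Delta$ and mass-subcritical for $\Delta^2$. As a result, there is both a mass threshold and an energy threshold. Let $\Copt$ be the best constant in
\begin{equation}\label{GN}
W(f)\le \Copt\, M(f)\sqrt{A(f)B(f)},\qquad f\in H^2(\R^3),
\end{equation}
and set
\[
m_*:=\frac4{\Copt},\qquad m_0:=\frac{2\sqrt2}3\,m_*.
\]
The number $m_*$ is the critical mass for the minimization of the energy at fixed mass, a problem studied in \cite{BCSN}. Our first result places no restriction on the energy, which may be infinite.

\begin{theorem}[\bf Scattering at all energies]\label{T1}
Let $u_0\in L^2(\R^3)$ satisfy $M(u_0)\le m<m_0$. Then the solution to \eqref{eq} obeys $\|u\|_{L^4(\R\times\R^3)}\le C(m)$ and scatters in $L^2$. If $u_0\in H^2$, it scatters in $H^2$.
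\end{theorem}

For larger masses, put $f_\lambda(x)=\lambda^{3/2}f(\lambda x)$, so that
\begin{equation}\label{fiber}
\lambda\partial_\lambda E(f_\lambda)=G(f_\lambda)=\lambda^2\big(2A(f)\lambda^2-\tfrac34W(f)\lambda+B(f)\big).
\end{equation}
Let $\lambda(f)$ be the smallest positive zero of this function, with $\lambda(f)=\infty$ if there is none or if $f=0$. We define
\[
e(m):=\inf\{E(f): f\in H^2,\ M(f)\le m,\ \lambda(f)=1\}
\]
and
\begin{align*}
\Ac^+&:=\{f\in H^2: E(f)<e(M(f)),\ \lambda(f)\ge1\},\\
\Ac^-&:=\{f\in H^2: E(f)<e(M(f)),\ \lambda(f)<1\}.
\end{align*}
We will see that $e(m)=\infty$ for $m<m_0$ and $0<e(m)<\infty$ for $m\ge m_0$.

\begin{theorem}[\bf Energy scattering and trapping]\label{T2}
The sets $\Ac^\pm$ are invariant under the flow of \eqref{eq}. If $u_0\in\Ac^+$, then $u$ scatters in $H^2$. If $u_0\in\Ac^-$, then $\inf_t\|u(t)\|_{L^4}>0$ and $u$ scatters in neither time direction, even in $L^2$.
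\end{theorem}

Let $\phi$ be the positive radial $H^1$ solution to $-\Delta\phi+\phi=\phi^3$ on $\R^3$, and set
\[
m_1:=\tfrac{2\sqrt6}3\|\phi\|_{L^2}\|\Delta\phi\|_{L^2}.
\]

\begin{theorem}[\bf Sharpness]\label{T3} ~
\begin{itemize}
\item[(1)] There is a solution $Q$ to \eqref{ell} with $M(Q)=m_*$ and $E(Q)=0$. For some $m'<m_*$, the set $\Ac^-$ contains functions of every mass larger than $m'$.
\item[(2)] For every $m>m_1$, there is a solution $Q_m$ to \eqref{ell} with $M(Q_m)=m$, $E(Q_m)=e(m)$, and $\lambda(Q_m)=1$. Hence $e(m)$ cannot be increased in Theorem \ref{T2}. Moreover, $m\,e(m)\to\frac12M(\phi)^2$ as $m\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark} ~
\begin{itemize}
\item[(1)] The largest mass below which all solutions scatter lies in $(0.94\,m_*,m_*)$. We do not determine it exactly. Nor do we claim that $e(m)$ is optimal for $m_0\le m\le m_1$. This interval is roughly contained in $[135,163]$; see Appendix \ref{App}.
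\item[(2)] The limit $\frac12M(\phi)^2$ is the mass-energy threshold of Duyckaerts, Holmer, and Roudenko \cite{DHR} for the cubic NLS.
\item[(3)] The closest analogue is the work of Killip, Oh, Pocovnicu, and Visan \cite{KOPV} on the cubic-quintic NLS, which is Galilean invariant. There too, a virial threshold occurs at an explicit fraction of the mass of a zero-energy soliton. For the splitting of $\{G=0\}$ by means of \eqref{fiber}, see e.g. \cite{So}.
\end{itemize}
\end{remark}

We now outline the proofs. Formally,
\[
\frac d{dt}\iint(x-y)\cdot\operatorname{Im}(\overline u\nabla u)(x)\,|u(y)|^2dxdy=2M(u)\big(2\tA(u)+\tB(u)-\tfrac34W(u)\big).
\]
Here $\hat f$ is the unitary Fourier transform, $\xi_f=M(f)^{-1}\int\xi|\hat f|^2d\xi$, and
\[
\tA(f):=\int|\xi|^2\xi\cdot(\xi-\xi_f)|\hat f|^2d\xi,\qquad \tB(f):=\int|\xi-\xi_f|^2|\hat f|^2d\xi,
\]
with $\tA(0)=\tB(0)=0$. The quantity $\tB(f)$ is the value of $B$ at a modulation of $f$, but $\tA(f)$ can be smaller than the value of $A$ at every modulation. The key step (Proposition \ref{key}) bounds the \emph{product} $\tA\tB$ from below in terms of the Fourier rearrangement of Boulenger--Lenzmann \cite{BL} and Lenzmann--Sok \cite{LS}. In particular, it gives
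\begin{equation}\label{GNm}
W(f)\le \Copt\, M(f)\sqrt{\tA(f)\tB(f)}
\end{equation}
with the same constant as in \eqref{GN}.

We insert this bound in a localized interaction Morawetz estimate, as Dodson and Murphy \cite{DM} did for NLS. We use the tensor formulation of \cite{CGT} and, as in \cite{CKSTT,Do}, a frequency truncation controlled by long-time estimates. For a fourth-order equation the localization errors have no sign. We absorb them by Widman's hole-filling device \cite{Wi}, which is what makes the bound in Theorem \ref{T1} independent of the energy. The resulting sublinear space-time estimate implies scattering by the argument of Arora, Dodson, and Murphy \cite{ADM}, in the form used in \cite{DK}.

Section \ref{S2} contains the linear theory and Section \ref{S3} the nonlinear estimates. The rearrangement inequality and Theorem \ref{T3} are proved in Section \ref{S4}. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S5}.

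\section{Preliminary}\label{S2}

Set $p(\xi)=|\xi|^4+|\xi|^2$ and $F(u)=|u|^2u$. Fix a smooth radial function $0\le\varphi\le1$ with $\varphi=1$ on $\{|\xi|\le1\}$ and $\varphi=0$ on $\{|\xi|\ge2\}$. For dyadic $N\ge1$, let $P_{\le N}$ be the multiplier with symbol $\varphi(\xi/N)$, and let $P_{>N}=1-P_{\le N}$.

\begin{lemma}[\bf Dispersive and Strichartz estimates]
We have
\begin{gather}
\|U(t)\|_{L^1\to L^\infty}\lesssim\min\{|t|^{-3/4},|t|^{-3/2}\},\qquad \int_\R\|U(t)P_{>N}\|_{L^1\to L^\infty}dt\lesssim N^{-1},\label{disp}\\
\|U(t)f\|_{L^{10/3}_{t,x}\cap L^4_{t,x}\cap L^{16/3}_tL^4_x\cap L^2_tL^\infty_x}\lesssim\|f\|_{L^2},\label{hom}\\
\Big\|\int_{t_0}^tU(t-s)h(s)ds\Big\|_{L^\infty_tL^2_x\cap L^4_{t,x}}\lesssim\|h\|_{L^{4/3}_{t,x}}.\label{inh}
\end{gather}
\end{lemma}

\begin{proof}
These bounds are standard (see \cite{BKS,Pa}). The Hessian of $p$ is positive definite, and that of $|\xi|^4+L^{-2}|\xi|^2$ is positive definite on $1\le|\xi|\le4$, uniformly in $L\ge1$. By stationary phase, the kernels of $U(t)P_{\le1}$ and $U(t)(P_{\le2L}-P_{\le L})$ are bounded by $C(1+|t|)^{-3/2}$ and $CL^3(1+L^4|t|)^{-3/2}$ respectively. Summing over dyadic $L$ gives \eqref{disp}.

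The first three bounds in \eqref{hom}, and \eqref{inh}, follow from the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality, using the decay rates $|t|^{-3/2}$, $|t|^{-1}$, and $|t|^{-3/4}$. The last bound in \eqref{hom} follows from $TT^*$ and Young's inequality, since the first bound in \eqref{disp} is integrable in $t$.
\end{proof}

\begin{lemma}[\bf Global theory]\label{gwp}
For $u_0\in L^2$, problem \eqref{eq} has a unique solution in $C(\R,L^2)\cap L^4_{\rm loc}(\R,L^4)$. It depends continuously on $u_0$ and conserves mass. If $u_0\in H^2$, then $u\in C(\R,H^2)$ and the energy is conserved. If $u\in L^4(\R\times\R^3)$, then $u$ scatters in $L^2$, and in $H^2$ when $u_0\in H^2$.
\end{lemma}

\begin{proof}
By \eqref{hom}, $\|U(t)u_0\|_{L^4(I\times\R^3)}\lesssim|I|^{1/16}\|u_0\|_{L^2}$. Thus \eqref{inh} gives a contraction in $L^4(I\times\R^3)$ with $|I|$ depending only on $M(u_0)$. Since $\|\nabla f\|_{L^4}^2\lesssim\|f\|_{L^4}\|f\|_{W^{2,4}}$, we have
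\[
\|F(u)\|_{L^{4/3}_tW^{s,4/3}_x}\lesssim\|u\|_{L^4_{t,x}}^2\|u\|_{L^4_tW^{s,4}_x},\qquad s=0,2,
\]
so $H^2$ regularity persists. The conservation laws are standard in $H^2$ (see \cite{Pa}). Conservation of mass extends to $L^2$ by density and gives global existence.

If $u\in L^4(\R\times\R^3)$ and $u_0\in H^s$, we split $\R$ into finitely many intervals on which $\|u\|_{L^4_{t,x}}$ is small. This gives $F(u)\in L^{4/3}(\R,W^{s,4/3})$, and scattering follows from \eqref{inh}.
\end{proof}

Since $W\lesssim A^{3/4}M^{5/4}$, upper bounds on $M(f)$ and $E(f)$ give an upper bound on $\|f\|_{H^2}$.

\section{Nonlinear estimates}\label{S3}

In this section $u$ is an $H^2$ solution to \eqref{eq} with $M(u)\le m$. The constants may depend on $m$, but not on the energy.

\begin{lemma}[\bf High frequencies on long intervals]\label{high}
For every $k\ge0$, every dyadic $N\ge1$, and every bounded interval $I$,
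\begin{equation}\label{lts}
\|P_{>N}u\|_{L^2(I,L^\infty)}\le C(m,k)\big(1+N^{-k}|I|^{1/2}\big).
\end{equation}
If $N\ge8$ and $|I|\ge N^{2k}$, then $\Rc:=P_{\le N}F(u)-F(P_{\le N}u)$ satisfies
\begin{equation}\label{rem}
\|\Rc\|_{L^1(I\times\R^3)}\le C(m,k)N^{-k}|I|.
\end{equation}
\end{lemma}

\begin{proof}
Let $X(N)$ be the left side of \eqref{lts}. It is finite since $H^2\subset L^\infty$. For $N\ge8$, put $w=P_{\le N/8}u$. Then
\[
P_{>N}F(w)=0,\qquad \|F(u)-F(w)\|_{L^1}\lesssim m\|u-w\|_{L^\infty}.
\]
Duhamel's formula, \eqref{disp}, and \eqref{hom} give
\begin{equation}\label{rec}
X(N)\le C_m\big(1+N^{-1}X(N/8)\big),
\end{equation}
where we may assume $C_m\ge4$. By Bernstein's inequality,
\[
|X(N)-X(N')|\lesssim\max\{N,N'\}^{3/2}|I|^{1/2}.
\]
Combining this with \eqref{rec} at one value $N\ge2C_m$, we get $X(N)\le C(m,N)(1+|I|^{1/2})$ for each $N$. This proves \eqref{lts} for $N\le2\cdot8^kC_m$. For larger $N$, \eqref{rec} gives $X(N)\le C_m+\frac128^{-k}X(N/8)$, and \eqref{lts} follows by induction.

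Finally,
\[
\Rc=P_{\le N}\big(F(u)-F(w)\big)-\big(F(P_{\le N}u)-F(w)\big),\qquad P_{\le N}u-w=P_{\le N}(u-w).
\]
Hence $\|\Rc\|_{L^1_x}\lesssim\|P_{>N/8}u\|_{L^\infty_x}$, and \eqref{rem} follows from \eqref{lts} and the Cauchy--Schwarz inequality.
\end{proof}

In particular, by \eqref{lts} with $N=1$ and Bernstein's inequality,
\begin{equation}\label{unit}
\|F(u)\|_{L^1(I\times\R^3)}+\|u\|_{L^4(I\times\R^3)}\lesssim1\quad\text{if }|I|\le1.
\end{equation}

\begin{lemma}[\bf Scattering condition]\label{crit}
Suppose that, for some $C_0>0$ and $\theta\in(0,1)$,
\begin{equation}\label{sub}
\|u\|^4_{L^4(I\times\R^3)}\le C_0|I|^{1-\theta}\quad\text{for all intervals with }|I|\ge1.
\end{equation}
Then $\|u\|_{L^4(\R\times\R^3)}\le C(m,C_0,\theta)$.
\end{lemma}

\begin{proof}
We treat positive times. Let $\eps=\eps(m)$ be small and $\ell=\eps^{-12}$. Choose an integer $n$ with $C_0(n\ell)^{1-\theta}\le n\eps^4$, and set $T=n\ell$. Split $[0,\infty)$ into $O(\eps^{-4})$ intervals on which $\|U(t)u_0\|_{L^4_{t,x}}\le\eps$. Those of length at most $T$ are controlled by \eqref{sub}.

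Let $[a,c)$ be one of the others. By the choice of $n$, some $[t_0,t_1]\subset[a,a+T]$ of length $\ell$ satisfies $\|u\|_{L^4([t_0,t_1]\times\R^3)}\le\eps$. For $t\ge t_1$, write
\[
U(t-t_1)u(t_1)=U(t)u_0+F_1(t)+F_2(t),
\]
where $F_1$ and $F_2$ are the Duhamel integrals over $[0,t_0]$ and $[t_0,t_1]$.

By \eqref{inh}, the recent past satisfies $\|F_2\|_{L^4([t_1,\infty)\times\R^3)}\lesssim\eps^3$. The distant past $F_1=U(t-t_0)u(t_0)-U(t)u_0$ is bounded in $L^{10/3}_{t,x}$. By \eqref{disp} and \eqref{unit},
\[
\|F_1(t)\|_{L^\infty}\lesssim\int_0^{t_0}(t-s)^{-3/2}\|F(u(s))\|_{L^1}ds\lesssim\ell^{-1/2},\qquad t\ge t_1.
\]
Interpolation gives $\|F_1\|_{L^4([t_1,\infty)\times\R^3)}\lesssim\ell^{-1/12}=\eps$.

By \eqref{inh} and a continuity argument, $\|u\|_{L^4([t_1,c)\times\R^3)}\lesssim\eps$. The remaining interval $[a,t_1]$ is controlled by \eqref{sub}.
\end{proof}

\section{Variational analysis}\label{S4}

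\subsection{A rearrangement inequality with momentum}
Let $\nu^*$ be the symmetric decreasing rearrangement of $\nu\ge0$. The Fourier rearrangement of $f\in H^2$ is the radial function $f^\sharp$ whose Fourier transform is $|\hat f|^*$. It satisfies
\begin{equation}\label{sharp}
M(f^\sharp)=M(f),\quad A(f^\sharp)\le A(f),\quad B(f^\sharp)\le B(f),\quad W(f^\sharp)\ge W(f);
\end{equation}
see \cite{BL,LS}. The last inequality comes from the Brascamp--Lieb--Luttinger inequality and uses that $4$ is an even integer.

We also need the following fact. Let $0\le\nu\in L^1$, let $\Psi\ge0$, and let $\Psi_0\ge0$ be radial and nondecreasing. Then
\begin{equation}\label{bath}
|\{\Psi<t\}|\le|\{\Psi_0<t\}|\ \text{ for all }t>0\quad\Longrightarrow\quad\int\Psi\nu\ge\int\Psi_0\nu^*.
\end{equation}
Indeed, $\int\Psi\nu=\int_0^\infty\big(\int\nu-\int_{\{\Psi<t\}}\nu\big)dt$ and $\int_{\{\Psi<t\}}\nu\le\int_{\{\Psi_0<t\}}\nu^*$.

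The next lemma shows that rearrangement lowers the second moment by an amount controlled by the third moment.

\begin{lemma}[\bf Gain from skewness]\label{skew}
Let $\nu\ge0$ be nonzero with $(1+|\eta|^4)\nu\in L^1(\R^3)$. Then
\[
\int|\eta|^2\nu-\int|\eta|^2\nu^*\ge\frac{\big(\int\eta_1|\eta|^2\nu\big)^2}{4\int|\eta|^4\nu}.
\]
\end{lemma}

\begin{proof}
For $\beta\in\R$, let $\Psi(\eta)=|\eta|^2(1+2\beta\eta_1+4\beta^2|\eta|^2)\ge0$. It suffices to prove that $|\{\Psi<\rho^2\}|\le\frac{4\pi}3\rho^3$ for all $\rho>0$. We can then apply \eqref{bath} with $\Psi_0=|\eta|^2$ and optimize in $\beta$.

The case $\beta=0$ is trivial, so by scaling and reflection we may take $\beta=1$. With $r=|\eta|$ and $s=\eta_1/r$,
\[
\Psi=r^2(1+2sr+4r^2),\qquad\partial_r\Psi=2rJ,\qquad J:=1+3sr+8r^2\ge1-\tfrac9{32}s^2.
\]
Hence $\{\Psi<\rho^2\}=\{r<r(s)\}$ for a smooth function $r(s)$ with $r'=-r^2/J$. This set has volume $\frac{2\pi}3\int_{-1}^1r(s)^3ds$. By the convexity of $t\mapsto t^{3/2}$,
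\[
\rho^3-r^3\ge\tfrac32r(\rho^2-r^2)=3sr^4+6r^5\qquad\text{at }r=r(s).
\]
Integrating by parts and using $J\ge1-s^2$, we find
\[
\int_{-1}^13sr^4ds=6\int_{-1}^1(1-s^2)r^3r'ds=-6\int_{-1}^1\frac{1-s^2}J\,r^5ds\ge-6\int_{-1}^1r^5ds.
\]
Thus $\int_{-1}^1r^3ds\le2\rho^3$, as required.
\end{proof}

\begin{proposition}[\bf Rearrangement with momentum]\label{key}
For every $f\in H^2(\R^3)\setminus\{0\}$,
\[
B(f^\sharp)\le\tB(f),\qquad A(f^\sharp)B(f^\sharp)\le\tA(f)\tB(f).
\]
\end{proposition}

\begin{proof}
Write $A^\sharp=A(f^\sharp)$, $B^\sharp=B(f^\sharp)$, and $\nu(\eta)=|\hat f(\xi_f+\eta)|^2$. Then $\nu^*=|\widehat{f^\sharp}|^2$ and $\int\eta\,\nu=0$. The first inequality follows from \eqref{bath}.

After a rotation, $\xi_f=|\xi_f|e_1$. Expanding the definition of $\tA$ gives
\[
\tA(f)=A_0+3|\xi_f|S+|\xi_f|^2D,
\]
where
\[
A_0=\int|\eta|^4\nu,\qquad S=\int\eta_1|\eta|^2\nu,\qquad D=\int(|\eta|^2+2\eta_1^2)\nu.
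\]
With $a=-3S/(2D)$, we therefore have
\[
\tA(f)\ge q:=A_0+3aS+a^2D=A_0-a^2D.
\]
If $q\ge A^\sharp$, we are done. Assume $q<A^\sharp$, and set $\tau=a^2B^\sharp/A^\sharp$. By \eqref{bath},
\begin{equation}\label{quad}
\int(c\eta_1^2+\eta_2^2+\eta_3^2)\nu\ge c^{1/3}B^\sharp,\qquad c>0.
\end{equation}

{\bf Step 1.} We bound the loss in $q$. Completing the square,
\[
q=\int\Big(\big|\eta+\tfrac34ae_1\big|^2-\tfrac9{16}a^2\Big)^2\nu+a^2\int\big(|\eta|^2-\tfrac14\eta_1^2\big)\nu.
\]
By \eqref{bath} and the Cauchy--Schwarz inequality, the first integral is at least
\[
\int\big(|\eta|^2-\tfrac9{16}a^2\big)_+^2\nu^*\ge\frac1{A^\sharp}\Big(\int\big(|\eta|^2-\tfrac9{16}a^2\big)_+|\eta|^2\nu^*\Big)^2\ge A^\sharp\big(1-\tfrac9{16}\tau\big)_+^2.
\]
Since $(3/4)^{1/3}>0.9$, the second term is at least $0.9\,\tau A^\sharp$ by \eqref{quad}. As $q<A^\sharp$, this forces $\tau<\frac{10}9$, and hence
\begin{equation}\label{loss}
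q/A^\sharp\ge\big(1-\tfrac9{16}\tau\big)^2+0.9\,\tau\ge1-0.225\,\tau+0.3\,\tau^2>0.
\end{equation}

{\bf Step 2.} We bound the gain in $\tB$. We have $A_0<A^\sharp+a^2D$, and \eqref{quad} gives $D\ge3^{1/3}B^\sharp\ge1.44\,B^\sharp$. By Lemma \ref{skew},
\begin{equation}\label{gain}
\tB(f)-B^\sharp\ge\frac{S^2}{4A_0}\ge\frac{a^2D^2}{9(A^\sharp+a^2D)}\ge\frac{0.23\,\tau}{1+1.44\,\tau}B^\sharp.
\end{equation}
The last step uses that $D^2/(A^\sharp+a^2D)$ increases with $D$.

Finally,
\begin{align*}
(1-0.225\,\tau+0.3\,\tau^2)(1+1.67\,\tau)-(1+1.44\,\tau)&=\tau(0.005-0.07575\,\tau+0.501\,\tau^2)\\
&\ge\tfrac12\tau(\tau-0.1)^2\ge0.
\end{align*}
Thus \eqref{loss} and \eqref{gain} give $q\tB(f)\ge A^\sharp B^\sharp$.
\end{proof}

Applying \eqref{GN} to $f^\sharp$ and using \eqref{sharp}, we obtain \eqref{GNm}.

\subsection{The thresholds}
By \eqref{fiber}, a nonzero $f$ has $\lambda(f)<\infty$ if and only if
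\begin{equation}\label{disc}
W(f)\ge\tfrac{8\sqrt2}3\sqrt{A(f)B(f)}.
\end{equation}
In that case $y=y(f):=\lambda(f)^2A(f)/B(f)$ lies in $(0,\frac12]$. Moreover, $y<\frac12$ exactly when \eqref{disc} is strict, that is, when $\lambda(f)$ is a simple zero. If $\lambda(f)=1$, then
\begin{equation}\label{onN}
A=yB,\qquad W=\tfrac43(1+2y)B,\qquad E=\tfrac16(1-y)B.
\end{equation}
Since $B^3/W^2$ is invariant under $f\mapsto f_\lambda$, it follows that whenever $\lambda(f)<\infty$,
\begin{equation}\label{level}
E(f_{\lambda(f)})=\frac8{27}\frac{B(f)^3}{W(f)^2}\,h(y),\qquad h(y):=1+3y-4y^3.
\end{equation}
The function $h$ increases strictly from $1$ to $2$ on $[0,\frac12]$.

We recall that $B(\phi)=3M(\phi)$ and $W(\phi)=4M(\phi)$. Weinstein's inequality \cite{We} states that
\begin{equation}\label{wein}
M(f)B(f)^3\ge\tfrac{27}{16}M(\phi)^2\,W(f)^2,
\end{equation}
with equality for multiples of $\phi$. Applying \eqref{onN} and \eqref{wein} to $f_{\lambda(f)}$, we see that
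\begin{equation}\label{low}
\lambda(f)\le1\quad\Longrightarrow\quad \min\{B(f),W(f)\}\ge c/M(f)
\end{equation}
for an absolute constant $c>0$.

\begin{lemma}[\bf Existence of optimizers]\label{exist}
The constant $\Copt$ is finite and attained. We have $e(m)=\infty$ for $m<m_0$. For $m\ge m_0$, the infimum $e(m)$ is finite, positive, and attained, and $e$ is right-continuous at $m$.
\end{lemma}

\begin{proof}
The finiteness of $\Copt$ follows from \eqref{wein} and $B^2\le AM$. By \eqref{sharp} and scaling, there is a radial maximizing sequence for \eqref{GN} with $A=M=1$. Along it, $B$ and $W$ stay away from zero by \eqref{wein}. The embedding $H^1_{\rm rad}\subset L^4$ is compact, so a weak limit is an optimizer. By \eqref{disc}, $e(m)<\infty$ if and only if $\Copt m\ge\frac{8\sqrt2}3$, that is, $m\ge m_0$.

Let $m\ge m_0$. As $e$ is nonincreasing, $\ell:=\lim_{m'\downarrow m}e(m')\le e(m)$. Take $f_n$ with $\lambda(f_n)=1$, $\limsup M(f_n)\le m$, and $E(f_n)\to\ell$. By \eqref{onN} and \eqref{low}, $(f_n)$ is bounded in $H^2$ and $W(f_n)$ stays away from zero. Along a subsequence, $f_n^\sharp$ converges weakly in $H^2$ and strongly in $L^4$ to some $g\ne0$. By \eqref{sharp}, $M(g)\le m$ and $G(g)\le0$, so $\lambda(g)\le1$. Since $E((f_n)_\lambda)$ increases on $(0,1]$,
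\[
e(m)\le E(g_{\lambda(g)})\le\liminf E\big((f_n)_{\lambda(g)}\big)\le\ell.
\]
Thus $e(m)=\ell$ is attained, and it is positive by \eqref{onN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Normalize an optimizer $Q$ of \eqref{GN} by $M(Q)=m_*$ and $A(Q)=B(Q)$. Then $W(Q)=4A(Q)$ and $E(Q)=0$. By \eqref{GN}, $E\ge0$ on $\{M=m_*\}$. So $Q$ is a constrained minimizer, and it solves \eqref{ell} with $\omega m_*=2A(Q)$.

The zero $\lambda(Q)=\frac12$ is simple. Hence, if $c\ge1$ or if $c$ is close to $1$, we have $\lambda(cQ)<1$. For $c\ge1$ we have $E(cQ)\le0$. For $c<1$ close to $1$ we have $E(cQ)<e(m_*)\le e(c^2m_*)$. In both cases $cQ\in\Ac^-$.

(2) The multiple of $\phi$ with mass $m$ satisfies
\[
\frac W{\sqrt{AB}}=\frac{4m}{\sqrt3\,\|\phi\|_{L^2}\|\Delta\phi\|_{L^2}}=\frac{8\sqrt2}3\,\frac m{m_1}.
\]
For $m>m_1$, its parameter $y=y_m$ is therefore less than $\frac12$, and $y_m\to0$ as $m\to\infty$. Let $Q_m$ be a minimizer for $e(m)$. By \eqref{level} and \eqref{wein},
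\[
\frac{M(\phi)^2}{2m}\,h(y(Q_m))\le e(m)\le\frac{M(\phi)^2}{2m}\,h(y_m).
\]
This gives the limit of $m\,e(m)$, and also $y(Q_m)<\frac12$.

Thus $g\mapsto E(g_{\lambda(g)})$ is $C^1$ near $Q_m$ in $H^2$. Its derivative at $Q_m$ is $E'(Q_m)$, because $G(Q_m)=0$. The function $Q_m$ minimizes it on $\{M\le m\}$, and
\[
\langle E'(Q_m),Q_m\rangle=(A+B-W)(Q_m)=-\tfrac13(5A+B)(Q_m)<0.
\]
Hence $M(Q_m)=m$, and the Lagrange multiplier rule gives \eqref{ell} with $\omega>0$.
\end{proof}

\subsection{Coercivity}
Set $\mathcal E(f)=\sup_{0<\lambda\le1}E(f_\lambda)$, which is continuous on $H^2$. If $\lambda(f)\ge1$, then $\mathcal E(f)=E(f)$. If $\lambda(f)\le1$, then $\mathcal E(f)\ge e(M(f))$. Along a solution with $E(u_0)<e(M(u_0))$, the continuous function $\mathcal E(u(t))$ cannot jump between these two cases. Therefore \emph{the sets $\Ac^\pm$ are invariant under the flow}.

We need the inequality
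\begin{equation}\label{coer}
2\tA(g)+\tB(g)\ge\tfrac34(1+\delta)W(g)
\end{equation}
for localized pieces $g$ of the solution.

\begin{proposition}[\bf Coercivity]\label{prop-coer} ~
\begin{itemize}
\item[(a)] If $M(g)\le m<m_0$, then \eqref{coer} holds with $1+\delta=m_0/m$.
\item[(b)] Let $m\ge m_0$ and $E_0<e(m)$. There is $\delta=\delta(m,E_0)>0$ with the following property. Let $f\in\Ac^+$ with $M(f)=m$ and $E(f)\le E_0$. Let $(f_n)$ be a countable family in $H^2$ with $M(f_n)\le m$ and
\begin{equation}\label{fam}
\sum_nA(f_n)\le A(f)+\delta,\quad\sum_nB(f_n)\le B(f)+\delta,\quad\sum_nW(f_n)\ge W(f)-\delta.
\end{equation}
Then every $f_n$ satisfies \eqref{coer}.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{GNm}, $\frac34W\le\frac m{m_0}\,2\sqrt{2\tA\tB}\le\frac m{m_0}(2\tA+\tB)$.

(b) We may assume that all $f_n$ are nonzero. Put $g_n=\sqrt{1+\delta}\,f_n^\sharp$. By \eqref{sharp}, \eqref{fam}, and the bound $\|f\|_{H^2}\le C(m,E_0)$, we have for $0<\lambda\le1$
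\begin{equation}\label{sumE}
\sum_nE((g_n)_\lambda)\le E(f_\lambda)+C\delta\le E_0+C\delta<e((1+\delta)m).
\end{equation}
The last inequality holds for small $\delta$ by Lemma \ref{exist}.

We claim that $\lambda(g_n)>1$ for all $n$. By \eqref{low}, only finitely many $n$ can violate this. If there are any, let $\lambda_0\le1$ be the smallest of the numbers $\lambda(g_n)$. At $\lambda=\lambda_0$, all terms of the sum in \eqref{sumE} are nonnegative, and one of them is at least $e((1+\delta)m)$. This is a contradiction.

Now fix $n$ and take $\lambda=B(f_n^\sharp)/\tB(f_n)\in(0,1]$. Then $G((g_n)_\lambda)>0$. By \eqref{sharp} and Proposition \ref{key},
\[
\tfrac34(1+\delta)W(f_n)<2\lambda A(f_n^\sharp)+\lambda^{-1}B(f_n^\sharp)\le2\tA(f_n)+\tB(f_n).\qedhere
\]
\end{proof}

\section{Space-time estimates and scattering}\label{S5}

\begin{proposition}[\bf Space-time estimate]\label{mor}
Let $u$ be an $H^2$ solution to \eqref{eq}. Assume either {\rm(a)} $M(u_0)\le m<m_0$, or {\rm(b)} $u_0\in\Ac^+$ and $M(u_0)=m\ge m_0$. Then \eqref{sub} holds. The constants $C_0$ and $\theta$ depend only on $m$ in case {\rm(a)}, and only on $m$ and $E(u_0)$ in case {\rm(b)}.
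\end{proposition}

\begin{proof}
Let $\delta$ be as in Proposition \ref{prop-coer}. We will choose a small $\sigma>0$, then a large integer $k$, and then take the dyadic number $N$ large. Implicit constants may depend on $\sigma$ and $k$. Set $v=P_{\le N}u$. Let $I$ be an interval of length $T$, and let
\begin{equation}\label{range}
T\ge N^{2k},\qquad N^{16}\le R\le N^{k-15}.
\end{equation}

{\bf Step 1.} We derive an interaction Morawetz inequality. On $\R^3_x\times\R^3_y$, let $K=\frac1{2i}(\nabla_x+\nabla_y)$ and $Z=\frac1{2i}(\nabla_x-\nabla_y)$. Put
\[
H=p(K+Z)+p(K-Z)=2(|K|^2+|Z|^2)^2+8(K\cdot Z)^2+2|K|^2+2|Z|^2,
\]
so that
\[
\partial_{Z_l}H=8(|K|^2+|Z|^2)Z_l+16(K\cdot Z)K_l+4Z_l.
\]
For $f\in H^2$ and $V(x,y)=f(x)f(y)$, define
\begin{align*}
\Tc_{jl}[f]=\operatorname{Re}\Big(&8\sum_n\big(K_nZ_jV\,\overline{K_nZ_lV}+Z_nZ_jV\,\overline{Z_nZ_lV}\big)\\
&+16\,K_lZ_jV\,\overline{(K\cdot Z)V}+4\,Z_jV\,\overline{Z_lV}\Big).
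\end{align*}
The trace $\Dc[f]=\sum_j\Tc_{jj}[f]$ is a sum of squares, and $|\Tc_{jl}[f]|\le C\Dc[f]$ pointwise with an absolute constant. By Plancherel's theorem,
\begin{equation}\label{trace}
\begin{aligned}
\iint\Dc[f]\,dxdy&=\frac12\iint(\xi-\eta)\cdot(\nabla p(\xi)-\nabla p(\eta))|\hat f(\xi)|^2|\hat f(\eta)|^2d\xi d\eta\\
&=2M(f)\big(2\tA(f)+\tB(f)\big).
\end{aligned}
\end{equation}

From now on $V=v(t,x)v(t,y)$. With $\Phi=|v(x)|^2+|v(y)|^2$ and $\Rc$ as in Lemma \ref{high},
\[
i\partial_tV=(H-\Phi)V-\Rc(x)v(y)-v(x)\Rc(y).
\]
Let $b(z)=z\varphi(z/R)$, always evaluated at $z=x-y$. Define
\[
\Gamma=\tfrac12(b\cdot Z+Z\cdot b),\qquad\Mc(t)=\langle\Gamma V,V\rangle.
\]
Then $|\Mc|\lesssim RN$. The derivative $\Mc'$ is the sum of three terms.

First, $[K,b]=0$ and $i[Z_l,b_j]=\partial_lb_j$. Therefore $i[H,\Gamma]-\sum_{j,l}\partial_lb_j\,(\partial_{Z_l}H)Z_j$ is a differential operator of order at most three. Its coefficients are derivatives of $b$ of order at least two, which are $O(R^{-1})$. Integrating by parts,
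\[
\langle i[H,\Gamma]V,V\rangle=\sum_{j,l}\iint\partial_lb_j\,\Tc_{jl}[v]\,dxdy+O(N^4/R).
\]
Second, since $b$ is odd,
\[
-\langle i[\Phi,\Gamma]V,V\rangle=\iint b\cdot\nabla(|v|^2)(x)\,|V|^2dxdy=-\frac12\iint\operatorname{div}b\ |v(x)|^4|v(y)|^2dxdy.
\]
Third, the source term contributes $O(RN^{5/2}\|\Rc\|_{L^1_x})$, by Bernstein's inequality.

Define
\[
\Theta_1(r)=\int_I\iint_{|x-y|\le r}\Dc[v],\qquad\Theta_2(r)=\frac32\int_I\iint_{|x-y|\le r}|v(x)|^4|v(y)|^2,
\]
and $\Theta=\Theta_1+\Theta_2$. These functions are nondecreasing, and $\Theta\lesssim TN^4$. The matrix $\nabla b$ is bounded, equals the identity for $|z|\le R$, and vanishes for $|z|\ge2R$. Integrating $\Mc'$ over $I$ and using \eqref{rem} and \eqref{range}, we obtain
\begin{equation}\label{step1}
\Theta_1(R)-\Theta_2(R)\le C_1\big(\Theta(2R)-\Theta(R)\big)+O(TN^{-12}),
\end{equation}
where $C_1$ is an absolute constant.

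{\bf Step 2.} We localize the coercivity. Take $\chi\in C_0^\infty((0,1)^3)$ with $0\le\chi\le1$ and $\chi=1$ on $[\sigma,1-\sigma]^3$. Fix $t$. For $s\in[0,1]^3$ and $n\in\Z^3$, set
\[
\chi_n(x)=\chi(2x/R-s-n),\qquad v_n=\chi_nv.
\]
The supports of the $\chi_n$ are disjoint and have diameter less than $R$. By the Leibniz rule,
\begin{gather}
\sum_n\iint\Dc[v_n]\le\iint_{|x-y|\le R}\Dc[v]+O(N^4/R),\label{locD}\\
\sum_nA(v_n)\le A(u(t))+O(N^4/R),\qquad\sum_nB(v_n)\le B(u(t))+O(N^4/R).\label{locAB}
\end{gather}

For each $x$, we have $2x/R-s\in[3\sigma,1-3\sigma]^3+\Z^3$ outside a set of $s$ of measure at most $18\sigma$. When this holds, one of the $\chi_n$ equals $1$ on the ball of radius $\sigma R$ about $x$. We apply Fubini's theorem and Chebyshev's inequality to the nonnegative weights $1-\sum_n\chi_n^4(x)$ and $1-\sum_n\chi_n^4(x)\chi_n^2(y)$. This yields one $s$ for which both
\begin{align}
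\sum_nW(v_n)&\ge(1-40\sigma)W(v),\label{locW}\\
\sum_nM(v_n)W(v_n)&\ge(1-40\sigma)\iint_{|x-y|\le\sigma R}|v(x)|^4|v(y)|^2.\label{locMW}
\end{align}

We claim that every $v_n$ satisfies \eqref{coer}. In case (a) this is Proposition \ref{prop-coer}(a). In case (b), $u(t)$ stays in $\Ac^+$ and is bounded in $H^2$, so $W(v)$ is bounded and $W(v)=W(u(t))+O(N^{-1})$. For $\sigma$ small and $N$ large, \eqref{locAB} and \eqref{locW} then imply \eqref{fam} with $f=u(t)$, and Proposition \ref{prop-coer}(b) applies.

We fix $\sigma$ so that also $(1+\delta)(1-40\sigma)\ge1+\frac\delta2$. By \eqref{trace} and \eqref{coer},
\[
\iint\Dc[v_n]\ge\tfrac32(1+\delta)M(v_n)W(v_n).
\]
Summing in $n$, using \eqref{locD} and \eqref{locMW}, and integrating in $t$, we get
\begin{equation}\label{step2}
\big(1+\tfrac\delta2\big)\Theta_2(\sigma R)\le\Theta_1(R)+O(TN^{-12}).
\end{equation}

{\bf Step 3.} We absorb the errors. Put $Y=\Theta(2R)-\Theta(\sigma R)$. By \eqref{step1},
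\[
\Theta_1(R)\le\Theta_2(\sigma R)+(C_1+1)Y+O(TN^{-12}).
\]
With \eqref{step2}, this bounds first $\Theta_2(\sigma R)$ and then $\Theta_1(R)$. We find
\[
\Theta(\sigma R)\le C_2Y+O(TN^{-12}),
\]
where $C_2$ depends only on $\delta$. With $\vartheta=C_2/(1+C_2)<1$, it follows that
\begin{equation}\label{hole}
\Theta(\sigma R)\le\vartheta\,\Theta(2R)+O(TN^{-12}).
\end{equation}

Let $r_j=(2/\sigma)^jN^{16}$, and let $j_0$ be the least integer with $\vartheta^{j_0}\le N^{-16}$. We fix $k=k(\vartheta,\sigma)$ so that $r_{j_0}\le N^{k-15}$ for all $N\ge8$. This is possible because $\vartheta$ and $\sigma$ do not depend on $k$. Applying \eqref{hole} with $R=r_j/\sigma$ for $0\le j<j_0$, we obtain
\[
\Theta_2(1)\le\Theta(r_0)\le\vartheta^{j_0}\Theta(r_{j_0})+O(TN^{-12})\lesssim TN^{-12}.
\]

{\bf Step 4.} We conclude. Since $\|\nabla v\|_{L^\infty}\lesssim N\|v\|_{L^\infty}$, we have $|v|\ge\frac12\|v\|_{L^\infty}$ on some ball of radius $c/N$. Hence
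\[
\int_I\|v\|_{L^\infty}^6dt\lesssim N^6\Theta_2(1)\lesssim TN^{-6}.
\]
By H\"older's inequality and \eqref{lts},
\[
\|u\|_{L^4(I\times\R^3)}^4\le m\|u\|^2_{L^2(I,L^\infty)}\lesssim TN^{-2}.
\]
For large $T$, we take the largest dyadic $N$ with $N^{2k}\le T$ and obtain \eqref{sub} with $\theta=1/k$. For bounded $T$, we use \eqref{unit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $u_0\in H^2$, Proposition \ref{mor} and Lemma \ref{crit} give $\|u\|_{L^4(\R\times\R^3)}\le C(m)$. For $u_0\in L^2$, we apply this to the data $P_{\le N}u_0$ and let $N\to\infty$, using continuous dependence on compact time intervals. Scattering follows from Lemma \ref{gwp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Invariance was proved in Section \ref{S4}. Scattering in $\Ac^+$ follows from Proposition \ref{mor} and Lemmas \ref{crit} and \ref{gwp}.

If $u_0\in\Ac^-$, then $W(u(t))\ge c/M(u_0)$ for all $t$, by \eqref{low}. Suppose that $U(-t)u(t)\to u_+$ in $L^2$ in one time direction. Since $u$ is bounded in $H^2$, we have $u_+\in H^2$, and interpolation gives $\|u(t)-U(t)u_+\|_{L^4}\to0$. By \eqref{disp} and density, $\|U(t)u_+\|_{L^4}\to0$. Thus $W(u(t))\to0$, a contradiction.
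\end{proof}

\appendix
\section{Size of the thresholds}\label{App}

We show that
\[
143.1<\frac{729\pi}{16}\le m_*\le12\sqrt5\,\pi^{3/2}<149.5.
\]
In particular, $m_0>134.9$.

The upper bound follows by testing \eqref{GN} with a Gaussian. For the lower bound, normalize $A(f)=M(f)=1$. Let $\beta=1/B(f)$ and $w(\xi)=|\xi|^4+\beta|\xi|^2+2$. Then
\[
\int w|\hat f|^2d\xi=4,\qquad\int w^{-2}d\xi=\frac{\pi^2}{\sqrt2\,(\beta+2\sqrt2)^{3/2}}.
\]
The sharp Hausdorff--Young inequality \cite{Be} and H\"older's inequality give
\[
W(f)\le\frac{64}{3^{9/2}(2\pi)^3}\|\hat f\|_{L^{4/3}}^4\le\frac{64}{3^{9/2}(2\pi)^3}\cdot\frac{16\pi^2}{\sqrt2\,(\beta+2\sqrt2)^{3/2}}.
\]
The function $\sqrt\beta\,(\beta+2\sqrt2)^{-3/2}$ is largest at $\beta=\sqrt2$. Hence $\Copt\le\frac{64}{729\pi}$.

The numerical values $\|\phi\|_{L^2}^2\approx18.9$ and $\|\Delta\phi\|_{L^2}^2\approx528$ give $m_1\approx163$. They are not used in any proof.

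\end{document}
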